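\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathrm P}
\def\E{\mathrm E}
\def\FDR{\mathrm{FDR}}
\def\KL{\mathrm{KL}}
\def\hF{\widehat F}
\def\hR{\widehat R}
\def\hK{\widehat K}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf ERROR CONTROL OF THE BERNOULLI DETECTOR}
\vspace{2pt}
\centerline{\large\bf FOR MULTIPLE CHANGE-POINTS}
\vspace{.5cm}

\begin{quotation}\small
\noindent{\it Abstract:}
The Bernoulli detector segments a time series by maximizing a posterior built from the Wilcoxon $p$-values of adjacent segments. Its acceptance level $\alpha$ is known to control the decision at one location when no other change-point is present. Control of the false discovery rate (FDR) has been reported from simulations only. We determine what $\alpha$ controls when the maximum is taken over all segmentations.

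\noindent On a signal of length $N$ without change, the false alarm probability has exact order $\alpha N^{-\gamma/(1-\gamma)}$ for small $\alpha$, where $\gamma$ is the parameter of the Beta alternative. One change-point is enough to destroy FDR control: for every $\alpha\le0.24$, a third or more of the detections can be false with probability tending to one.

\noindent Raising the composite likelihood to a small power restores control for any length, any number of change-points and any continuous distributions. The worst-case FDR is then $\alpha^{\kappa+o(1)}$ with $\kappa=(7-\sqrt{43})/3$, and no power gives a better exponent. With one further constraint on the segmentation, the FDR is at most $\alpha$.
\end{quotation}

\section{Introduction}

\subsection{Generalities}

Harl\'e, Chatelain, Gouy-Pailler and Achard (2014, 2016) proposed a Bayesian segmentation method that needs no model for the observations. Each candidate change-point is scored by a Wilcoxon test between its two adjacent segments. The $p$-values are combined in a composite likelihood, and the Maximum A Posteriori (MAP) configuration is returned. Propositions 2.1 and 2.2 of the 2014 paper describe the decision at one location, given that there is no other change-point: with even prior odds, a change is declared exactly when $p<\alpha$. The authors observe in simulations that $\alpha$ also governs the FDR. They leave a proof open because the $p$-values depend on each other and on the selected segmentation. We know of no later result on this question.

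Finite-sample guarantees are available for other procedures. Li, Munk and Sieling (2016) and Liu and Li (2024) study false discoveries of segmentations under local multiscale constraints. Jang and Walther (2024) and Cui et al.\ (2025) control the familywise error of rank tests over intervals fixed in advance, and Davis and Walther (2026) control the FDR over such a family. Wei et al.\ (2026) control the FDR of intervals reported by a detector, by splitting the sample. These results do not apply to the output of the Bernoulli detector. It selects and tests its segments on the same data, and it may keep a change-point only because this improves the $p$-values of its neighbours.

In this paper we remove the conditioning on a void configuration and settle the question of FDR control. The answer is positive for a signal without change, where we find the exact order of the error, and negative as soon as there is one change. We then show that tempering the composite likelihood, an adjustment used by Pauli, Racugno and Ventura (2011) and Ribatet, Cooley and Davison (2012), gives uniform control, and we find its optimal exponent.

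\subsection{Problem formulation}

The observations $X_1,\dots,X_N$ are independent, with continuous distribution functions $F_1,\dots,F_N$. An index $\tau$ is a change-point if $F_\tau\ne F_{\tau+1}$. A configuration is a set $R=\{t_1<\dots<t_K\}\subset\{1,\dots,N-1\}$ of \emph{cuts}. With $t_0=0$ and $t_{K+1}=N$, its segments are the integer intervals $(t_{k-1},t_k]$.

The cut $t_k$ is \emph{false} if the observations in $(t_{k-1},t_{k+1}]$ are identically distributed. This is the null hypothesis of the test that the detector performs at $t_k$. Hypotheses of this type are also used in post-selection inference (Jewell, Fearnhead and Witten, 2022). For an estimator with $\hK$ cuts, of which $V$ are false, let
\[
\FDR=\E\big[V/(\hK\vee1)\big].
\]
A change-point validates at most two cuts. So if there are $K^*$ change-points, then
\begin{equation}\label{KV}
\hK\le V+2K^*.
\end{equation}

Section 2 recalls the model and states the results. Section 3 bounds the Wilcoxon statistic over all segments. The theorems are proved in Section 4 and discussed in Section 5.

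\section{Bernoulli detector model}

\subsection{Wilcoxon test and posterior distribution}

For distribution functions $G,H$, put $\theta(G,H)=\frac12\iint\mathrm{sgn}(y-x)\,dG(x)\,dH(y)$. This form is bilinear and antisymmetric, and with $\|\cdot\|$ the supremum norm,
\begin{equation}\label{lip}
|\theta(G,H)-\theta(G',H)|\le\|G-G'\|.
\end{equation}
Let $\hF_I$ be the empirical distribution function on an interval $I$. For disjoint $I,J$, write $\theta(I,J)=\theta(\hF_I,\hF_J)$ and
\[
h=\frac{|I||J|}{|I|+|J|},\qquad w=\frac{|I||J|}{|I|+|J|+1},\qquad z(I,J)=\sqrt{12w}\;\theta(I,J).
\]
Thus $z$ is the standardized Wilcoxon statistic. Following Harl\'e et al., the $p$-value $p(I,J)$ is exact for small samples, say $|I|+|J|\le n_0$, and equals $2\Phi(-|z|)$ otherwise. Positive constants $c,C$ may change from line to line and depend only on $n_0$, unless we say otherwise. With $\ell(v)=v/2+\log(1+\sqrt v)$,
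\begin{equation}\label{pz}
\big|\log(1/p)-\ell(z^2)\big|\le C,\qquad z^2\le3\min(|I|,|J|).
\end{equation}

Let $p_k$ be the $p$-value of the two segments adjacent to $t_k$. For $\alpha\in(0,1)$ and $\eta\in(0,1]$, we consider the posterior
\begin{equation}\label{post}
f(R|X)\propto\pi_K\prod_{k=1}^K\Big(\frac{\alpha}{p_k}\Big)^{\eta},\qquad \pi_K=\Gamma(K+\tfrac12)\,\Gamma(N-K-\tfrac12).
\end{equation}
The \emph{original detector} uses the factor $\gamma p^{\gamma-1}$, where $\gamma\in(0,1)$ solves $\gamma=\alpha^{1-\gamma}$ and $\alpha<e^{-1}$. It is therefore the case $\eta=1-\gamma$. (Its first observation enters no test, and we have dropped it.) A smaller $\eta$ tempers the likelihood and leaves the single change-point rule $p<\alpha$ unchanged.

Let $S(R)=\log\{f(R|X)/f(\emptyset|X)\}$, and let $\hR$ be any maximizer of $S$. The prior satisfies
\begin{equation}\label{prior}
\frac{\pi_K}{\pi_{K-1}}=\frac{K-1/2}{N-K-1/2},\qquad \frac{\pi_K}{\pi_0}\le\binom{N-1}{K}^{-1}\le\min\Big\{1,\Big(\frac{2K}N\Big)^K\Big\}.
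\end{equation}
For the binomial bound, compare the $j$th ratio with $j/(N-j)$ for $j\le N/2$, and use $\pi_K=\pi_{N-1-K}$. By \eqref{pz}, $\sum_k\log(1/p_k)\le CN$. Hence
\begin{equation}\label{few}
S(R)\ge0\quad\Longrightarrow\quad K\log(1/\alpha)\le CN.
\end{equation}

\subsection{Conditional odds in an arbitrary configuration}

When other cuts are present, the odds of a cut involve three $p$-values. They can nevertheless be bounded by a statistic of its two segments alone, namely
\[
Q(I,J)=12h\,\big\{\theta(I,J)^2+2\|\hF_I-\hF_J\|^2\big\}.
\]

\begin{prop}[Conditional odds]\label{odds}
Let $R$ have $K$ cuts, let $t\in R$ have adjacent segments $I,J$, and put $Q=Q(I,J)$. Then
\[
S(R)-S(R\setminus\{t\})\le\log\frac{K-1/2}{N-K-1/2}+\eta\Big\{\log\alpha+\frac Q2+C\log(2+Q)\Big\}.
\]
\end{prop}

\begin{proof}
Suppose that a segment $A$ precedes $I$. Let $w_1,\theta_1$ refer to the pair $(A,I)$, and $w_2,\theta_2$ to $(A,I\cup J)$. Put $D=\|\hF_I-\hF_J\|$ and $n=|I|+|J|$. Then $|\theta_1-\theta_2|\le D|J|/n$ by \eqref{lip}, and $1/w_1-1/w_2\ge|J|/(n|I|)$. By the Cauchy--Schwarz inequality,
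\[
w_1\theta_1^2\le w_2\theta_2^2+\frac{(\theta_1-\theta_2)^2}{1/w_1-1/w_2}\le w_2\theta_2^2+hD^2 .
\]
The function $\ell$ is increasing and subadditive. So removing $t$ lowers $\log(1/p)$ at the previous cut by at most $\ell(12hD^2)+C$. The same holds at the next cut. The cut $t$ itself has $\log(1/p)\le\ell(12h\,\theta(I,J)^2)+C$. Add the three terms and use \eqref{prior}.
\end{proof}

\subsection{Control by the acceptance level}

\begin{theorem}[No change-point]\label{null}
There is $\alpha_0>0$ such that, for all $\alpha\le\alpha_0$, $\eta\in[\frac12,1]$, $N\ge2$ and identically distributed observations,
\[
\P(\hR\ne\emptyset)\le C\alpha N^{1-1/\eta}.
\]
If $N\ge\log^7(1/\alpha)$, then also $\P(\hR\ne\emptyset)\ge c\,\alpha N^{1-1/\eta}$.
\end{theorem}

For the original detector the order is $\alpha N^{-\gamma/(1-\gamma)}$. The absence of a logarithmic factor matters. Since $\gamma\sim\alpha$ as $\alpha\to0$, an extra factor $\log N$ would leave a bound of constant order at $N=e^{1/\alpha}$.

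\begin{theorem}[One change-point]\label{fail}
Fix $\alpha\in(0,1)$ and $\eta>4/(4+\sqrt{13})=0.5259\ldots$ There is $\sigma\in(0,1)$ with the following property. If $X_i\sim\mathcal N(0,\sigma^2)$ for $i\le N-\lfloor N/\log^2N\rfloor$ and $X_i\sim\mathcal N(0,1)$ afterwards, then $\hR$ satisfies
\[
\P\big(\hK\ge2\ \text{ and }\ V/\hK\ge1/3\big)\longrightarrow1\qquad(N\to\infty).
\]
\end{theorem}

This covers the original detector for every $\alpha\le0.24$, since then $\gamma<0.47$. Its worst-case FDR does not tend to zero with $\alpha$. If a change-point may validate only one cut, whatever the tolerance on its position, then at least half of the cuts are false in this example.

To state the result for a tempered likelihood, put
\[
\lambda=\frac{7+\sqrt{43}}2,\qquad\kappa=\frac1\lambda=\frac{7-\sqrt{43}}3=0.1475\ldots
\]

\begin{theorem}[Any number of change-points]\label{main}
\begin{enumerate}
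\item[(a)] Let $\eta<\kappa$ and $\kappa'<\kappa$. For all $\alpha$, all $N$ and all $F_1,\dots,F_N$, the estimator $\hR$ has $\FDR\le C_{\eta,\kappa'}\,\alpha^{\kappa'}$.
\item[(b)] Let $\eta\in(0,1]$ be fixed, or let $\eta=1-\gamma$. As $\alpha\to0$, there are signals with two change-points on which $\FDR\ge\alpha^{\kappa+o(1)}$. There are also Gaussian signals with unit variance and two shifts of the mean on which $\FDR\ge\alpha^{1/3+o(1)}$.
\end{enumerate}
\end{theorem}

For $\eta<\kappa$ the worst-case FDR is thus $\alpha^{\kappa+o(1)}$. In particular, $\eta=1/7$ and $\alpha=cq^7$ guarantee $\FDR\le q$. By (b), no choice of $\eta$ gives the nominal level $\alpha$, even for Gaussian mean shifts.

The nominal level is recovered if each cut has to be significant by itself. Call $R$ \emph{admissible} if $K\le N/4$ and
\begin{equation}\label{adm}
(\alpha/p_k)^\eta\ge\frac{N-K-1/2}{K-1/2}\qquad(1\le k\le K).
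\end{equation}
The void configuration is admissible. For $\eta=1-\gamma$, condition \eqref{adm} says that the pseudo-Gibbs update of Harl\'e et al.\ keeps each cut with probability at least $1/2$.

\begin{theorem}[Constrained MAP]\label{con}
Let $\widetilde R$ maximize $S$ over the admissible configurations. For all $\alpha$, $N$ and $F_1,\dots,F_N$, it has $\FDR\le C_\eta\,\alpha\log^C(e/\alpha)$ if $\eta<1$, and $\FDR\le\alpha$ if $\eta\le\eta_0$. Here $\eta_0>0$ depends only on $n_0$.
\end{theorem}

\section{Wilcoxon test over all segments}

In this section the observations $U_i$ are independent and uniform on $[0,1]$, with distribution function $F$. Put
\[
\xi_i=\sqrt{12}\,(U_i-\tfrac12),\qquad T_I=\sum_{i\in I}\xi_i,\qquad Z_I=T_I/\sqrt{|I|}.
\]
The function $\psi(s)=\log\E e^{s\xi_1}=\log\{\sinh(\sqrt3s)/(\sqrt3s)\}$ is below $s^2/2$ for $s\ne0$, and it equals $s^2/2-s^4/20+O(s^6)$ near zero. Hence
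\begin{equation}\label{psi}
\psi(s)\le s^2/2\quad(s\in\mathbb R),\qquad\psi(s)\le s^2/2-cs^4\quad(|s|\le2).
\end{equation}
The linear analogue of $z(I,J)$ is $\zeta(I,J)=\sqrt h\,(T_J/|J|-T_I/|I|)$, which has unit variance.

\subsection{Fixed segments}

\begin{lemma}\label{fixed}
Let $I,J$ be disjoint and $m=\min(|I|,|J|)$. Then
\begin{enumerate}
\item[(i)] $\P(|z|\ge v)\le C\exp(-v^2/2-cv^4/m)$ for $v\ge0$;
\item[(ii)] $\P(p\le t)\le Ct$ for $t>0$;
\item[(iii)] $\E e^{sQ}\le C_s$ for $0<s<\kappa/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical device of conditioning on the ranks (H\'ajek and \v Sid\'ak, 1967). Let $n=|I|+|J|$ and $z'=\E[\zeta\,|\,\text{ranks}]$. The $j$th order statistic has mean $j/(n+1)$, so $z'=\frac n{n+1}\sqrt{12h}\,\theta(I,J)$. As $|\theta|\le1/2$,
\begin{equation}\label{jen}
z^2\le12h\,\theta(I,J)^2\le z'^2+3/2 .
\end{equation}

(i) Only $v^2\le3m$ matters. The $m$ points of the shorter segment have coefficients of absolute value between $(2m)^{-1/2}$ and $m^{-1/2}$ in $\zeta$. Jensen's inequality and \eqref{psi} give $\E e^{\pm vz'}\le\exp(v^2/2-cv^4/m)$. Apply Markov's inequality and \eqref{jen}.

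(ii) By the binary expansion of the $U_i$, $\zeta$ is a Rademacher series. For such a series of unit variance, $\E(|\zeta|-u)_+^3\le\E(|Z|-u)_+^3$ for $u\ge0$, with $Z$ standard normal (Eaton, 1970; Pinelis, 1994). Jensen's inequality and the choice $u=v-1/v$ give $\P(|z'|\ge v)\le Cv^{-1}e^{-v^2/2}$ for $v\ge2$. Now use \eqref{jen} and \eqref{pz}.

(iii) Define the norm $\|H\|_*^2=12(\int u\,dH)^2+24\|H\|^2$, and put $Y_I=|I|\,\|\hF_I-F\|_*^2$. Since $\|\hF_I-\hF_J\|$ is a function of the ranks, \eqref{jen} and Jensen's inequality give
\[
\E e^{sQ}\le C\,\E\exp\big(sh\|\hF_I-\hF_J\|_*^2\big)\le C\,\E e^{sY_I}\,\E e^{sY_J}.
\]
The second step uses the triangle and Cauchy--Schwarz inequalities. It remains to bound $\E e^{sY_I}$.

We first show that every law $P$ on $[0,1]$ and every $q\in(0,1)$ satisfy
\begin{equation}\label{tr}
12\Big(\int u\,dP-\frac12\Big)^2+24d^2\le2\lambda\,\KL(P|F),\qquad d=q-q',\quad q'=P([0,q]).
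\end{equation}
Let $r_0,r_1$ be the displacements of the conditional means of $P$ on $[0,q]$ and $(q,1]$ from the midpoints of these intervals. Put $r=q'r_0+(1-q')r_1$, so that $\int u\,dP-1/2=d/2+r$. The left side of \eqref{tr} is then $27d^2+12dr+12r^2$. By \eqref{psi}, a law on an interval of length $l$ whose mean is displaced by $r_0$ has divergence at least $6r_0^2/l^2$ from the uniform law. The chain rule and the Cauchy--Schwarz inequality yield
\[
2\KL(P|F)\ge kd^2+12r^2/v,\qquad v=q'q^2+(1-q')(1-q)^2,\qquad k=\int_0^1\frac{2(1-t)}{q_t(1-q_t)}\,dt,
\]
where $q_t=q+t(q'-q)$. Write $q=\frac12+a$ and $q'=\frac12+b$. Then $v=\frac14+a^2+2ab$. Since $1/(\frac14-y^2)\ge4+16y^2$,
\[
k\ge4+\tfrac83(3a^2+2ab+b^2)\ge4+\tfrac83\delta,\qquad\delta=(v-\tfrac14)_+\le\tfrac34 .
\]
Comparing the two quadratic forms, we need $(\lambda k-27)(\lambda/v-1)\ge3$ with both factors positive. We have $(4\lambda-27)(4\lambda-1)=3$ and $0<4\lambda-27<0.12$. Therefore
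\[
(\lambda k-27)(\lambda/v-1)\ge3\,(1+100\delta)\,\frac{1-\delta}{1+4\delta}\ge3,
\]
which proves \eqref{tr}.

Let $\phi(u)=c_1\sqrt{12}\,u+c_2\sqrt{24}\,1_{\{u>q\}}$ with $c_1^2+c_2^2=1$. By \eqref{tr} and the variational formula for entropy,
\[
\log\E e^{t(\phi(U_1)-\E\phi(U_1))}\le\sup_P\big\{|t|\sqrt{2\lambda\KL(P|F)}-\KL(P|F)\big\}\le\lambda t^2/2 .
\]
Now $\sqrt{Y_I}$ is the supremum over such $\phi$ of $\sqrt{|I|}\int\phi\,d(\hF_I-F)$. Restrict $q$ to the multiples of $1/M$, and $(c_1,c_2)$ to a finite net. This costs a factor $1+\eps$ and an additive term $\sqrt{24}\,W$, where $W$ is the largest deviation of $\sqrt{|I|}(\hF_I-F)$ on a cell from its value at the left end.

All cells have the same law, and $(\hF_I(u)-u)/(1-u)$ is a martingale in $u$. Doob's inequality gives $\P(W\ge t)\le2M\exp\{-t^2/(8\sigma_M^2)\}$. Here $\sigma_M^2=(1-2/M)/(2\log(M-1))$ is the sub-Gaussian constant of a Bernoulli variable with mean $1/M$ (Kearns and Saul, 1998), and it tends to zero. Taking $\eps$ small and then $M$ large, we obtain $\P(Y_I\ge y)\le C_{s'}e^{-s'y}$ for every $s'<1/(2\lambda)$, uniformly in $I$.
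\end{proof}

\subsection{Two adjacent segments}

The inequality $\P(m\|\hF_{(0,m]}-F\|^2>y)\le2e^{-2y}$ of Massart (1990) gives $\E\exp(m\|\hF_{(0,m]}-F\|^2)\le3$. Since $k\|\hF_{(0,k]}-F\|$ is a submartingale,
\begin{equation}\label{doob}
\P\Big(\max_{k\le m}k^2\|\hF_{(0,k]}-F\|^2>my\Big)\le3e^{-y}.
\end{equation}
Let $\Omega=\Omega(n,x)$ be the event that $|I|\,\|\hF_I-F\|^2\le48x$ for every interval $I\subset[1,n]$. Apply \eqref{doob} with $y=3x$ to the $O(n)$ intervals $(jm,(j+2)m]$, where $m<2n$ is a power of two and $jm<n$. Any $I$ with $m/2<|I|\le m$ is a difference of two initial parts of one of them. Hence $\P(\Omega^c)\le Cne^{-3x}$.

The next lemma uses a sparse approximating family, as in Jang and Walther (2024). Here its size depends on the threshold and not on $n$.

\begin{lemma}\label{net}
Let $x$ be large, $b$ a power of two, and $H$ an interval of length $b$. There is a deterministic family of at most $Cx^{16}$ pairs $(I',J')$ of disjoint intervals, with $\min(|I'|,|J'|)\le2b$, such that the following holds on $\Omega$. For all adjacent $I,J\subset[1,n]$ that meet in $H$ and have $b\le\min(|I|,|J|)<2b$, some pair of the family satisfies
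\[
z(I',J')^2\ge z(I,J)^2-C\quad\text{and}\quad Q(I',J')\ge Q(I,J)-C .
\]
\end{lemma}

\begin{proof}
Let $\delta=x^{-2}$. In each segment keep at most the $\lceil b/\delta\rceil$ points nearest to the common boundary. If $\delta b\ge1$, then move the four endpoints inwards to multiples of $\lfloor\delta b\rfloor$. This produces $O(\delta^{-8})$ pairs, and it multiplies $h$ and $w$ by $1+O(\delta)$.

On $\Omega$, each operation changes an empirical distribution function by $O(\sqrt{\delta x/b})$. For the first, both functions are that close to $F$. For the second, apply $\Omega$ to the remaining interval and to the two removed ones, which have length at most $\delta b$. By \eqref{lip}, $|z|$ and $\sqrt Q$ change by $O(x^{-1/2})$. Both are $O(\sqrt x)$ on $\Omega$.
\end{proof}

\begin{lemma}\label{scan}
Let $0<t\le1$, $y\ge0$ and $s<\kappa/2$.
\begin{enumerate}
\item[(i)] The probability that some adjacent $I,J\subset[1,n]$ have $p\le t$ is at most $Cnt\log^C(e/t)$.
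\item[(ii)] The probability that some adjacent $I,J\subset[1,n]$ have $Q\ge y$ is at most $C_sne^{-sy}$.
\item[(iii)] If $t\le1/n$, the probability that some adjacent $I,J$ with $I\cup J=[1,n]$ have $p\le t$ is at most $Ct\log^C(e/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=\log(1/t)$ in (i) and (iii), and $x=y$ in (ii). We may assume that $x$ is large. By \eqref{pz}, $p\le t$ implies $z^2/2\ge x-C\log x$. Apply Lemmas \ref{fixed} and \ref{net} and sum over $b$ and $H$. For each $b$ there are $O(n/b)$ blocks $H$. In (iii) only $O(1)$ of them matter, and there are $O(x)$ values of $b$. In (ii), the power of $x$ is absorbed by a slightly larger $s$.
\end{proof}

We shall also count exceedances. Suppose that some intervals are \emph{marked}, by a shift-invariant rule that looks only at the observations in the interval.

\begin{lemma}\label{count}
Suppose that, for every $n$, the probability that $[1,n]$ contains a marked interval is at most $\rho n$. Let $M$ be the largest number of disjoint marked intervals in $[1,N]$. Then $\P(M\ge m)\le(e\rho N/m)^m$ for $m\ge1$, and $\E M\le C\rho N$.
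\end{lemma}

\begin{proof}
Read the sequence until a marked interval is completed, and then start afresh. This greedy rule attains $M$. The waiting times are independent, and each is stochastically larger than a uniform variable on $[0,1/\rho]$. So $\P(M\ge m)\le(\rho N)^m/m!$. For the mean, bound the terms with $m\le2e\rho N$ by one and the others by $e\rho N2^{1-m}$.
\end{proof}

\subsection{Three consecutive segments}

Theorem \ref{null} needs a bound without logarithmic loss. The dominant event is a short extreme segment, of length about $\log^2(1/t)$, between two long ones. For sums of independent variables, the role of this length was found by Kabluchko and Wang (2014).

\begin{lemma}\label{key}
For all $n$ and $t>0$, the probability that $[1,n]$ contains consecutive intervals $A_1,B,A_2$ with $p(A_1,B)\,p(B,A_2)\le t^2$ is at most $Cnt$.
\end{lemma}

\begin{proof}
We may assume that $t$ is small. Put $a_i=|A_i|$, $b=|B|$, $z_i=z(A_i,B)$ and $\zeta_i=\zeta(A_i,B)$. By \eqref{pz}, $y=(z_1^2+z_2^2)/4$ satisfies $y+\frac12\log(1+y)\ge\log(1/t)-C$. Hence $z_1^2+z_2^2\ge4x$, for a large $x$ with $x^{-1/2}e^{-x}\asymp t$. We work on $\Omega(n,x)$, and we discard events of probability $O(nx^{-1}e^{-x})$, which we call negligible.

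\medskip\noindent\emph{Step 1: bounds on the lengths.}
By Lemmas \ref{fixed}(i) and \ref{net}, there are $C_1,C_2$ such that, outside a negligible event:
\begin{itemize}
\item every adjacent pair has $z^2/2\le x+C_1\log x$;
\item every adjacent pair with $z^2/2\ge x-C_1\log x$ has its shorter length in $[x^{1.9},x^{C_2}]$.
\end{itemize}
The lower bound on the length comes from the factor $\exp(-cx^{0.1})$ in Lemma \ref{fixed}(i). The upper bound comes from the number $O(n/b)$ of blocks. Since $z_1^2+z_2^2\ge4x$, it follows that
\begin{equation}\label{zz}
|z_i|=\sqrt{2x}+O(x^{-1/2}\log x),\qquad\tfrac12(|z_1|+|z_2|)\ge\sqrt{2x}-Cx^{-1/2}.
\end{equation}
On $\Omega$, \eqref{lip} gives
\begin{equation}\label{long}
z(J,I)=Z_I+O(1/x)\qquad\text{if }|J|\ge x^3|I|.
\end{equation}
When $a_i\ge x^3b$ we therefore set $a_i=\infty$ and $z_i=\zeta_i=Z_B$, which preserves \eqref{zz}. If $b>x^{C_2+3}$, both $A_i$ have length at most $x^{C_2}$, and one of them has $|z_i|\ge\sqrt{2x}$. By \eqref{long}, that interval satisfies \eqref{zz} as the middle of a triple with two infinite neighbours.

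So it suffices to consider triples that satisfy \eqref{zz} and whose finite lengths lie in $[x^{1.9},x^{C_2+6}]$. There are at most $nx^C$ triples with such lengths.

\medskip\noindent\emph{Step 2: the neighbours are much longer than $B$.}
For finite $a_i$, bilinearity gives $z_i=\sqrt{w/h}\,\zeta_i+\sqrt{12w}\,\Delta_i$, where $\Delta_i=\theta(\hF_{A_i}-F,\hF_B-F)$. Given the observations in $B$, $\Delta_i$ is a centred average of $a_i$ independent variables bounded by $\|\hF_B-F\|$. By Hoeffding's inequality, for $y\ge1$, outside an event of conditional probability $2e^{-y}$ we have on $\Omega$
\begin{equation}\label{haj}
z_i=\zeta_i+O\Big(\sqrt{xy/(a_i+b)}\Big).
\end{equation}
With $y=2x$ the exceptions are negligible.

Let $a=\min(a_1,a_2)$ and $\delta=b/(a+b)$, and suppose that $a\le x^{0.8}b$. Then $\delta\ge x^{-0.8}/2$. The correlation of $\zeta_1$ and $\zeta_2$ lies in $[0,\sqrt{1-\delta}]$, so each of the four variables $(\pm\zeta_1\pm\zeta_2)/2$ has variance at most $1-\delta/4$. By \eqref{zz} and \eqref{haj}, one of them exceeds $\sqrt{2x}-Cx\sqrt{\delta/b}-Cx^{-1/2}$. As $b\ge x^{1.9}$, \eqref{psi} bounds the probability of this by
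\[
4\exp\big\{-(x-Cx^{0.55}\sqrt\delta-C)(1+\delta/4)\big\}\le C\exp(-x-x^{0.2}/16).
\]
The sum over triples is negligible. From now on $a_i\ge x^{0.8}b\ge x^{2.7}$.

\medskip\noindent\emph{Step 3: linearization.}
On $\Omega$ we now have $z_i=Z_B+O(x^{0.1})$. Thus $z_1,z_2,Z_B$ have the same sign, which we take positive by symmetry, and $Z_B^2/2\ge x-Cx^{0.6}$. For fixed $B$ this has probability at most $\exp(-x+Cx^{0.6})$. Since \eqref{haj} is conditional on $B$, we may use it with $y=x^{0.65}$ at a negligible cost. It gives $z_i=\zeta_i+O(x^{-0.525})$.

We have $\zeta_i=(1+b/a_i)^{-1/2}(Z_B-\sqrt b\,T_{A_i}/a_i)$, and the second factor is $(1+o(1))\sqrt{2x}$. With $\mu=\sqrt{2xb}$, \eqref{zz} therefore implies
\begin{equation}\label{lin}
\sqrt{2x}\,Z_B\ge2x-C-\tfrac12(E_1+E_2),\qquad E_i=\frac{(\mu|T_{A_i}|-0.45\mu^2)_+}{a_i},
\end{equation}
where $E_i=0$ if $a_i=\infty$.

\medskip\noindent\emph{Step 4: martingale bounds.}
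Write $B=(s,e]$. Group the triples in cells
\[
b_0\le b\le b_0(1+x^{-1/2}),\qquad s_0\le s\le s_1=s_0+\lfloor b_0/x\rfloor .
\]
For $b_0\in[2^j,2^{j+1})$, $O(nx^{3/2}2^{-j})$ cells suffice. Fix a cell, let $e_0$ be its largest value of $e$, and put $\omega=\sqrt{2x/b_0}$, $\mu_0=\sqrt{2xb_0}$ and $r=\sqrt{b/b_0}$. By \eqref{lin},
\[
\omega T_B-\omega^2b/2=r\sqrt{2x}\,Z_B-xr^2\ge x-x(r-1)^2-C-\tfrac r2(E_1+E_2),
\]
and $x(r-1)^2\le1$.

Remove from $A_1$ the points after $s_0$, and from $A_2$ the points up to $e_0$. The removed intervals have length $O(bx^{-1/2})$. On $\Omega$ their sums contribute $O(x^{3/4}b/a_i)=o(1)$ to $E_i$. Hence $\frac r2E_i\le0.51W_i+1$, where
\[
W_1=\sup_{k\ge1}\frac{(\mu_0|T_{(s_0-k,s_0]}|-0.4\mu_0^2)_+}k,\qquad W_2=\sup_{k\ge1}\frac{(\mu_0|T_{(e_0,e_0+k]}|-0.4\mu_0^2)_+}k .
\]
Here the sequence $U_i$ is extended to all integers. If $W_i>y>0$, one of the two supermartingales $\exp(\pm vT-v^2k/2)$ with $v=2y/\mu_0$ exceeds $e^{0.8y}$. So $\P(W_i>y)\le2e^{-0.8y}$, and $\E e^{0.51W_i}\le C$.

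Let $W_0=\max_{s_0\le s\le s_1}\omega T_{(s,s_1]}$. Doob's $L^2$ inequality gives $\E e^{W_0}\le C$. Finally, $M_e=\exp\{\omega T_{(s_1,e]}-(e-s_1)\psi(\omega)\}$ is a martingale. Since $e-s_1\ge b_0/2$, \eqref{psi} shows that our event implies
\[
\max_{s_1\le e\le e_0}\log M_e\ge x+cx^2/b_0-C-W_0-0.51(W_1+W_2).
\]
The martingale and $W_0,W_1,W_2$ depend on disjoint sets of observations. By the maximal inequality, conditionally on the $W_i$, the cell has probability at most $C\exp(-x-cx^2/b_0)$. The sum over the cells is at most
\[
Cnx^{3/2}e^{-x}\sum_j2^{-j}e^{-cx^22^{-j}}\le Cnx^{-1/2}e^{-x}.\qedhere
\]
\end{proof}

\section{False detections}

The variables $U_i=F_i(X_i)$ are independent and uniform. On an interval without change-point they have almost surely the same ranks as the $X_i$, so Section 3 applies there.

\subsection{Signal without change-point}

\begin{proof}[Proof of Theorem \ref{null}, upper bound]
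Put $\nu=1/\eta-1\in[0,1]$ and $s_m=A\alpha(m/N)^{1/\eta}$. The constant $A\ge1$ is fixed below, and $\alpha_0$ is chosen small after $A$. We use two events, the first in the spirit of the inequality of Simes (1986).

The \emph{value} of three consecutive intervals is the geometric mean of their two $p$-values. Let $\mathcal G_1$ be the event that, for no $m\ge1$, there are $m$ disjoint triples of value at most $s_m$. By Lemmas \ref{count} and \ref{key},
\[
\P(\mathcal G_1^c)\le\sum_{m=1}^N\big(CA\alpha(m/N)^\nu\big)^m\le C_A\,\alpha N^{-\nu}.
\]

Let $\mathcal G_2$ be the event that every configuration with $K$ odd has an odd index $k$ with $p_k>e^{-K}s_K$. For $K=1$ it fails with probability at most $CNs_1=CA\alpha N^{-\nu}$, by Lemma \ref{fixed}(ii). Let $K=2m-1$ with $m\ge2$, and put $s=e^{-K}s_K$ and $L=\log(N/\alpha)$. Then $\log N\le\log(1/s)\le K+2L$. The intervals $(t_{k-1},t_{k+1}]$ with $k$ odd partition $[1,N]$ into $m$ parts. By Lemma \ref{scan}(iii) and independence, the failure probability for this $K$ is at most
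\[
\frac{N^{m-1}}{(m-1)!}\big(Cs(K+2L)^C\big)^m\le\frac mN\big(CA\alpha(K/N)^\nu\big)^m\big(e^{-m}L^C\big)^m .
\]
The last factor is at most $\exp(C\log^2L)\le C(N/\alpha)^{1/2}$. The sum over $m\ge2$ is thus at most $C_A\alpha^{3/2}N^{-\nu}$.

Work on $\mathcal G_1\cap\mathcal G_2$, and let $R$ have $K\ge1$ cuts. If $K$ is odd, set aside the cut given by $\mathcal G_2$. Group the remaining cuts in $r=\lfloor K/2\rfloor$ consecutive pairs. Each pair defines a triple of segments, and every second triple belongs to a family of disjoint ones. So the $i$th smallest value exceeds $s_{\lceil i/2\rceil}$. Since $\prod_{i\le r}\lceil i/2\rceil\ge(r/2e)^r$, and $r\ge K/3$ when $K\ge2$, we obtain $\prod_kp_k\ge(cs_K)^K$, with $c$ independent of $A$. By \eqref{prior},
\[
e^{S(R)}\le\Big(\frac{2K}N\Big)^K\Big(\frac\alpha{cs_K}\Big)^{\eta K}=\big(2(cA)^{-\eta}\big)^K.
\]
This is less than one if $cA>4$, and then $\hR=\emptyset$.
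\end{proof}

\begin{proof}[Proof of Theorem \ref{null}, lower bound]
Theorem 1.2 of Kabluchko and Wang (2014), applied to the uniform variables $\xi_i$, gives the following. As $n\to\infty$, the probability that some interval $B\subset[1,n]$ with $\frac12\log^2n\le|B|\le\log^2n$ has $Z_B^2/2>\log n-\frac12\log\log n$ tends to a positive limit.

Define $x$ by $x^{-1/2}e^{-x}=\eps\alpha N^{-1/\eta}$, where $\eps$ is a small constant. For $\alpha_0$ small, our assumption gives $N\ge x^6$. Take the least $n\ge3$ with $\log n-\frac12\log\log n\ge x$. Then $n\asymp x^{1/2}e^x\ge N$. Cover $[1,n]$ by $O(n/N)$ intervals of length $\lfloor N/3\rfloor$ that overlap by half. By stationarity, with probability at least $cN/n$ the middle third of $[1,N]$ contains an interval $B$ with $|B|\le2x^2$ and $Z_B^2/2\ge x$. Intersecting with $\Omega(N,x)$ only changes $c$.

Cut at both ends of $B$. By \eqref{long} and \eqref{pz}, both $p$-values are at most $C\eps\alpha N^{-1/\eta}$. Since $\pi_2/\pi_0\ge3/(4N^2)$, this configuration has $S>0$ if $\eps$ is small enough. Finally, $N/n\asymp\eps\alpha N^{1-1/\eta}$.
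\end{proof}

\subsection{Signal with one change-point}

\begin{proof}[Proof of Theorem \ref{fail}]
Let $M=\lfloor N/\log^2N\rfloor$ and $\tau=N-M$. All the statements below hold with probability tending to one.

First consider a nonvoid configuration without false cut. It has either one cut, or two cuts $t_1<\tau<t_2$. Each segment $I$ is then a union of at most two intervals that contain no change-point and have an endpoint in $\{0,\tau,N\}$. Let $\bar F_I$ be the average of the $F_i$ over $I$. By \eqref{doob} at dyadic lengths, $|I|\,\|\hF_I-\bar F_I\|^2\le C\log\log N$ for all such $I$. All the $\bar F_I$ are symmetric about zero, so $\theta(\bar F_I,\bar F_J)=0$, and $z^2\le C\log\log N$ by \eqref{lip}. Thus every such configuration has $S\le-\log N+C\log\log N<0$.

Next we find a configuration with $S>0$. Divide $(\tau,\tau+M/2]$ into $N^{1-o(1)}$ blocks of length $m=\lfloor\log^3N\rfloor$. For a block $B$, let $A_1$ and $A_2$ be the parts of the signal before and after it. Uniformly in $B$, $\hF_{A_1}$ is within $O(\log^{-2}N)$ of $\Phi(\cdot/\sigma)$, and $\hF_{A_2}$ is within the same distance of $\Phi$. Hence the vector $(z(A_1,B),z(A_2,B))$ equals, up to factors $1+o(1)$ and additive terms $o(1)$,
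\[
\sqrt{12/m}\,\sum_{i\in B}\big(\Phi(X_i/\sigma)-\tfrac12,\ \Phi(X_i)-\tfrac12\big).
\]
As $\sigma\to0$, the covariance matrix of this vector tends to $\left(\begin{smallmatrix}3&3/2\\3/2&1\end{smallmatrix}\right)$, whose largest eigenvalue is $(4+\sqrt{13})/2$. Fix $\sigma$ and $\beta<1$ such that the largest eigenvalue $\mu$ satisfies $\eta\mu\beta>2$.

By Cram\'er's moderate deviation theorem, the projection on the top eigenvector exceeds $\sqrt{2\mu\beta\log N}$ with probability $N^{-\beta+o(1)}$. The blocks are independent, so this happens for at least one of them. Cutting at its two ends gives $S\ge(\eta\mu\beta-2-o(1))\log N>0$.

It follows that $\hR$ has a false cut. A single cut is never false here, so $\hK\ge2$. By \eqref{KV}, $V/\hK\ge V/(V+2)\ge1/3$.
\end{proof}

\subsection{False discovery rate}

The argument is of the self-consistency type (Blanchard and Roquain, 2008): the more cuts there are, the lower the threshold that each must pass.

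\begin{proof}[Proof of Theorems \ref{main}(a) and \ref{con}]
Suppose that an estimator has $\hK\le N/4$, and let $\mathcal K_j$ be the event $2^{-j-1}N<\hK\le2^{-j}N$, for $j\ge2$. On $\mathcal K_j$,
\begin{equation}\label{thr}
\frac{N-\hK-1/2}{\hK-1/2}\ge2^{j-1}.
\end{equation}
Put $s_j=\alpha2^{-(j-1)/\eta}$. Suppose that on $\mathcal K_j$ every false cut $t_k$ makes $(t_{k-1},t_{k+1}]$ a marked interval for the $U_i$, under a rule with rate $\rho_j$ in Lemma \ref{count}. These intervals are disjoint for indices $k$ of equal parity. Hence $V\le2M_j$ on $\mathcal K_j$, where $\E M_j\le C\rho_jN$, and
\begin{equation}\label{sum}
\FDR\le C\sum_{j}2^j\rho_j,
\end{equation}
the sum being over those $j\ge2$ for which $\mathcal K_j$ can occur.

For $\hR$ we may assume that $\kappa'>\eta$ and that $\alpha$ is small. Then $\hK\le N/4$ by \eqref{few}. Removing a cut cannot increase $S$, so by Proposition \ref{odds} and \eqref{thr} every cut satisfies $Q/2+C\log(2+Q)\ge\log(1/s_j)$ on $\mathcal K_j$. Lemma \ref{scan}(ii) allows $\rho_j=C_{\kappa'}s_j^{\kappa'}$. Thus
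\[
\FDR\le C_{\kappa'}\,\alpha^{\kappa'}\sum_{j\ge2}2^{\,j-(j-1)\kappa'/\eta},
\]
and the series converges.

For $\widetilde R$, \eqref{adm} and \eqref{thr} give $p_k\le s_j$ on $\mathcal K_j$. Lemma \ref{scan}(i) allows $\rho_j=Cs_j\log^C(e/s_j)$, and \eqref{sum} gives the first bound of Theorem \ref{con}. Moreover $S(\widetilde R)\ge0$, so by \eqref{few} the event $\mathcal K_j$ can occur only if $\log(1/\alpha)\le C2^j$. Therefore
\[
\FDR\le C\alpha\sum_{j\ge2}2^{\,j-(j-1)/\eta}\,(2^j+j/\eta)^C .
\]
The series tends to zero with $\eta$, which gives the second bound.
\end{proof}

\subsection{Optimality of the exponent}

We place a long homogeneous block between two short contrasting ones. A small opposite tilt of the two halves of the block then improves three $p$-values at once.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $G$ be a law on $[0,1]$ with $\KL(G|F)<\infty$ and $\tau=\theta(G,F)>0$, and let $G^*$ be its image under $u\mapsto1-u$. Let $\phi$ be bounded and antisymmetric about $1/2$, with $\int_0^1\phi^2=1$. Put
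\[
f=\int_0^1u\phi(u)\,du,\qquad g=\int_0^1G(u)\phi(u)\,du,\qquad\Lambda=12(f^2+2g^2),
\]
and assume that $g>0$. We show that for each $\beta>1/\Lambda$ there are signals with successive laws $G,F,G^*$ and $\FDR\ge\alpha^{\beta+o(1)}$.

This suffices. For $G$ uniform on $[\frac12-2\tau,\frac12]$ and $\tau\to0$, we have $g\to\int_{1/2}^1\phi$. For the best $\phi$, $\Lambda$ then tends to the largest eigenvalue of the covariance matrix $\left(\begin{smallmatrix}1&3/\sqrt2\\3/\sqrt2&6\end{smallmatrix}\right)$ of $(\sqrt{12}\,U_1,\sqrt{24}\,1_{\{U_1>1/2\}})$, which is $\lambda$. For the Gaussian claim, let $G$ be the law of $\Phi(X)$ with $X\sim\mathcal N(-\delta,1)$, and let $\phi(u)=\sqrt{12}(u-\frac12)$. Then $\Lambda\to3$ as $\delta\to0$.

\medskip\noindent\emph{Step 1: change of measure.}
Constants may now depend on $G$, $\phi$, $\beta$ and a lower bound for $\eta$. Let $L=\log(1/\alpha)$ and
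\[
b=\lfloor L^2\rfloor,\quad\eps=\sqrt{\beta L/b},\quad a=\lfloor2b\eps g/\tau\rfloor\asymp L^{3/2},\quad j=\lfloor L^{0.9}\rfloor,\quad N=2a+2b .
\]
Under the true law $\P$, the first $a-j$ observations follow $G$, the last $a-j$ follow $G^*$, and the others follow $F$. False cuts always refer to $\P$. Under an auxiliary law $\P'$, four blocks of lengths $a,b,b,a$ follow $G,F_+,F_-,G^*$, where $F_\pm$ has density $1\pm\eps\phi$. We have
\[
\theta(G,F_\pm)=\theta(F_\mp,G^*)=\tau\pm\eps g,\qquad\theta(F_+,F_-)=-2\eps f .
\]
By the law of large numbers, $\log(d\P'/d\P)=\beta L+o(L)$ in $\P'$-probability. So if $\P'(V\ge1)\to1$, then $\P(V\ge1)\ge\alpha^{\beta+o(1)}$. This is enough, because $V\ge1$ implies $V/\hK\ge1/5$ by \eqref{KV}.

Let $\bar F_I$ be the average law on $I$ under $\P'$, and $\bar\theta=\theta(\bar F_I,\bar F_J)$. By Massart's inequality and a union bound, with $\P'$-probability tending to one, $|I|\,\|\hF_I-\bar F_I\|^2\le C\log L$ for all intervals $I$. We work on this event and show that $V=0$ is impossible.

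\medskip\noindent\emph{Step 2: the score.}
Let $u_I$ and $v_I$ be the fractions of $I$ in the first and last blocks. For $I$ adjacent to and before $J$, bilinearity gives
\[
\bar\theta=\tau(u_I-u_J)+\tau(v_J-v_I)+O(u_Iv_J+\eps).
\]
Also $w(u_I+u_J+v_I+v_J)\le4a$, so $w|\bar\theta|=O(a)$. Hence $z^2=12w\bar\theta^2+O(L^{0.8})$, and every configuration with $K\le5$ satisfies
\begin{equation}\label{score}
S(R)/\eta=6\sum_kw\bar\theta^2-KL+O(L^{0.8}).
\end{equation}
The products $u_Iv_J$ and $(u_I-u_J)(v_J-v_I)$ vanish unless $I\cup J$ contains both middle blocks. In that case $I$ or $J$ has length at least $b$, and $w$ times either product is $O(a^2/b)=O(L)$. Since $a\eps$ and $N\eps^2$ are also $O(L)$,
\[
\sum_kw\bar\theta^2=\tau^2(\Sigma_1+\Sigma_2)+O(L),\qquad\Sigma_1=\sum_kw(u_I-u_J)^2,\quad\Sigma_2=\sum_kw(v_I-v_J)^2 .
\]

\medskip\noindent\emph{Step 3: the outer cuts.}
Suppose that $V=0$, so that $\hK\le4$. Let $B=(t,t']$ be the segment of $\hR$ with $t\le a<t'$, and put $u=u_B=(a-t)/|B|$. Only the two ends of $B$ contribute to $\Sigma_1$. They contribute at most $(1-u)^2t$ and $u^2|B|=u(a-t)$, so
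\[
a-\Sigma_1\ge ut+(1-u)(a-t)\ge0 .
\]
Likewise $\Sigma_2\le a$. The configuration $\{a,N-a\}$ has $\Sigma_1=\Sigma_2=a-O(L)$. By optimality and \eqref{score}, $\hR$ also has $a-\Sigma_1=O(L)$.

If $u\le1/2$, then $a-t=O(L)$ and the cut $t'$ contributes $O(L)$. If $u>1/2$, then $t=O(L)$, $t'-a=(1-u)(a-t)/u=O(L)$, and the cut $t$ contributes $O(L)$. In both cases there is a cut $t_-=a+O(L)$ with weight $w\ge a-O(L)$. The segment before it therefore has length $a+O(L)$, and the segment after it has length at least $ca^2/L\ge cb$. By symmetry there is a similar cut $t_+=N-a+O(L)$.

Suppose that $d=a-t_->j$, and move $t_-$ to $a$. At this cut, $w$ increases by $(1+o(1))d$, while $\bar\theta=\tau+o(1)$ changes by $O(d/b)$. At the previous cut, if any, $\bar\theta$ stays zero. At the next cut, $w$ changes by $O(wd/b)$ and $\bar\theta$ by $O(d/b)$, so $w\bar\theta^2$ changes by $o(d)$. By \eqref{score}, $S$ increases, which is impossible. Hence $t_-\ge a-j$, and likewise $t_+\le N-a+j$.

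\medskip\noindent\emph{Step 4: the false cut.}
Under $\P$, the observations in $(t_-,t_+]$ are thus identically distributed. Since $V=0$, there is no cut strictly between $t_-$ and $t_+$. Add one at $a+b$. The new cut has $w\bar\theta^2=2b\eps^2f^2+o(L)$. At each of $t_-$ and $t_+$, $\bar\theta=\tau+o(1)$ increases by $(1+o(1))\eps g$, and $w\sim a$ decreases by $(1+o(1))a^2/(2b)$. So $w\bar\theta^2$ increases there by
\[
2a\tau\eps g-\frac{\tau^2a^2}{2b}+o(L)=2b\eps^2g^2+o(L).
\]
By \eqref{score}, $S/\eta$ increases by $(\beta\Lambda-1)L+o(L)>0$. This contradicts the optimality of $\hR$.
\end{proof}

\section{Discussion and conclusion}

The acceptance level of the original Bernoulli detector controls false alarms on a homogeneous signal, at the order given by Theorem \ref{null}. It does not control the FDR. The reason is that each segment enters two tests, and the variance of a Wilcoxon statistic can triple when the neighbouring segment has another distribution. The constant $\lambda$ measures the largest combined effect on the three tests that surround a false cut. Tempering gives uniform control with the optimal exponent $1/\lambda$, and the constraint \eqref{adm}, with enough tempering, gives the nominal level.

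The upper bounds do not need an exact maximization. The one in Theorem \ref{null} holds for any output with $S\ge0$. Theorem \ref{main}(a) holds if, in addition, no removal of a single cut increases $S$. Theorem \ref{con} holds for any admissible output with $S\ge0$. These conditions can be checked on the output of a sampler.

Several points remain open. We do not know whether the worst-case FDR of $\hR$ tends to zero with $\alpha$ when $\kappa\le\eta\le4/(4+\sqrt{13})$. Our constants, including $\alpha_0$ and $\eta_0$, are not explicit. The proofs use the normal approximation for large samples, and they do not cover exact $p$-values at all sample sizes or the prior that shares change-points between several series. Finally, a cut that is not false certifies a change between its two neighbours. We claim nothing about its distance to that change, or about power relative to the procedures of Section 1.1.

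\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} {\bf 2}, 963--992.
\item Cui, X., Geng, H., Wang, G., Wang, Z. and Zou, C. (2025). ART: distribution-free and model-agnostic changepoint detection with finite-sample guarantees. arXiv:2501.04475.
\item Davis, L. and Walther, G. (2026). An optimal false discovery rate controlling procedure for changepoint detection. arXiv:2608.00219.
\item Eaton, M. L. (1970). A note on symmetric Bernoulli random variables. \emph{Ann. Math. Statist.} {\bf 41}, 1223--1226.
\item H\'ajek, J. and \v Sid\'ak, Z. (1967). \emph{Theory of Rank Tests}. Academic Press.
\item Harl\'e, F., Chatelain, F., Gouy-Pailler, C. and Achard, S. (2014, 2016). Bayesian model for multiple change-points detection in multivariate time series. arXiv:1407.3206; \emph{IEEE Trans. Signal Process.} {\bf 64}, 4351--4362.
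\item Jang, J. and Walther, G. (2024). Fast and optimal changepoint detection and localization using Bonferroni triplets. arXiv:2410.14866.
\item Jewell, S., Fearnhead, P. and Witten, D. (2022). Testing for a change in mean after changepoint detection. \emph{J. R. Stat. Soc. B} {\bf 84}, 1082--1104.
\item Kabluchko, Z. and Wang, Y. (2014). Limiting distribution for the maximal standardized increment of a random walk. \emph{Stochastic Process. Appl.} {\bf 124}, 2824--2867. arXiv:1211.3301.
\item Kearns, M. and Saul, L. (1998). Large deviation methods for approximate probabilistic inference. \emph{Proc. 14th Conf. Uncertainty in Artificial Intelligence}, 311--319.
\item Li, H., Munk, A. and Sieling, H. (2016). FDR-control in multiscale change-point segmentation. \emph{Electron. J. Stat.} {\bf 10}, 918--959.
\item Liu, Z. and Li, H. (2024). Multiscale quantile regression with local error control. arXiv:2403.11356.
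\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} {\bf 18}, 1269--1283.
\item Pauli, F., Racugno, W. and Ventura, L. (2011). Bayesian composite marginal likelihoods. \emph{Statist. Sinica} {\bf 21}, 149--164.
\item Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. \emph{Ann. Statist.} {\bf 22}, 357--368.
\item Ribatet, M., Cooley, D. and Davison, A. C. (2012). Bayesian inference from composite likelihoods, with an application to spatial extremes. \emph{Statist. Sinica} {\bf 22}, 813--845.
\item Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} {\bf 73}, 751--754.
\item Wei, Z., Bao, Y., Ren, H. and Chen, N. (2026). Interval localization for multiple change-points with error rate control. arXiv:2610.10271.
\end{list}

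\end{document}
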